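\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\blacktriangleleft$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Excess edges in scale-free geometric graphs]{Excess edges in scale-free geometric graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of van der Hofstad, van der Hoorn, Kerriou, Maitra and M\"orters on the precise upper tail of the number of edges in scale-free geometric random graphs. We condition on the few vertices of nearly linear weight. One elementary moment recursion then shows that the total number of edges is concentrated, and the theorem follows by dominated convergence. The argument treats lattice and Poisson vertex sets together. It needs neither polynomial decay of the profile function nor any restriction on its flat pieces.
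\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Motivation}

A random system condenses when an excess of mass gathers at a few sites instead of spreading out. The basic example is a sum of independent heavy-tailed variables, or the related balls-in-bins model, where a single term absorbs the whole excess \cite{Nag,J12}. In a graph on $n$ vertices no vertex can absorb more than $n$ edges. An excess of $\rho n$ edges should therefore require $\lceil\rho\rceil$ exceptional vertices.

Stegehuis and Zwart \cite{SZ} proved this for Chung--Lu graphs, where the product form of the connection probabilities allows a reduction to sums of independent weights. Kerriou and M\"orters \cite{KM} proved it for an oriented geometric model with independent outdegrees. Finitely many hubs also govern upper tails for the giant component \cite{JKM} and for certain subgraph counts \cite{MSZ}, whereas geometric graphs without heavy tails put their excess edges into a clique \cite{CH}.

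For general scale-free geometric graphs the result is due to van der Hofstad, van der Hoorn, Kerriou, Maitra and M\"orters \cite[Theorem~1.1]{HHKMM}, and theirs is the only proof we know of. It sorts the edges into three classes by length and weight. The first class is handled by tiling the torus and applying McDiarmid's inequality twice, and the second by binomial domination. The third needs simultaneous concentration of all large degrees and an exponential moment bound for truncated weights.

Here we replace all of these estimates by the single inequality \eqref{eq:recursion}, which applies to the whole edge count at once. Its proof bounds high moments by adding one edge at a time. This technique comes from the work of Janson, Oleszkiewicz and Ruci\'nski \cite{JOR} on subgraph counts, see also \cite{JR}. Our contribution is to use it \emph{conditionally on the vertices of weight above $n/\log^3n$}. The threshold is so high that more than the minimal number of such vertices is negligibly rare. It is also so low that $\log^2n$ of the other vertices have only $o(n)$ expected neighbours between them. Truncating heavy-tailed variables is classical \cite{Nag}, and the final integration over the large weights follows \cite{SZ,HHKMM}. No result of these papers is used.
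\medskip

\textbf{Outline.} The model is defined in Section~\ref{sec:model} and the theorem is stated in Section~\ref{sec:result}. Section~\ref{sec:overview} deduces it from three propositions, whose proofs occupy Sections~\ref{sec:mean} to~\ref{sec:hubs}.
\medskip

\textbf{Notation.} Limits are taken as $n\to\infty$, and inequalities involving $n$ are claimed for large $n$. We write $\|\cdot\|$ for the Euclidean norm, $Q=[-\frac12,\frac12)^d$ and $Q_n=n^{1/d}Q$.

\subsection{The random graph models}\label{sec:model}

Let $\mathbb T_n^d$ be the torus of volume $n$, with metric $d_n$. The graph $G_n$ has one of two vertex sets:
\begin{itemize}
\item[$\rhd$] \emph{Lattice case:} the $n$ integer points of $\mathbb T_n^d$, where $n^{1/d}\in\mathbb N$;
\item[$\rhd$] \emph{Poisson case:} the points of a unit-intensity Poisson process on $\mathbb T_n^d$.
\end{itemize}
Let $\beta>2$. The vertices carry independent weights $W_x$, distributed as a variable $W$ with density $(\beta-1)t^{-\beta}$ on $[1,\infty)$. Given locations and weights, each pair of distinct vertices $x,y$ belongs to the edge set $E_n$ independently, with probability
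\[
\varphi\Big(\frac{d_n(x,y)^d}{\kappa(W_x,W_y)}\Big).
\]
The \emph{profile} $\varphi\colon[0,\infty)\to[0,1]$ is nonincreasing and integrable. The \emph{kernel} $\kappa\colon[1,\infty)^2\to(0,\infty)$ is symmetric, continuous and nondecreasing in both arguments. In particular, connection probabilities are nondecreasing in the weights. The main examples in \cite{HHKMM} are, with $\alpha>1$:
\begin{itemize}
\item[(i)] scale-free percolation, $\kappa(v,w)=vw$ and $\varphi(x)=1-\exp(-x^{-\alpha})$;
\item[(ii)] the Boolean model, $\kappa(v,w)=(v^{1/d}+w^{1/d})^d$ and $\varphi=\mathbf 1_{[0,1]}$;
\item[(iii)] age-based preferential attachment, $\kappa(v,w)=(v\vee w)(v\wedge w)^{\beta-2}$ and $\varphi(x)=1\wedge x^{-\alpha}$.
\end{itemize}

\subsection{Main result}\label{sec:result}

Put $\theta:=(\beta-2)\vee1$ and $p:=\sup_{x>0}\varphi(x)=\varphi(0+)$.
\smallskip

\noindent\textbf{Assumption A.} We have $p>0$. For some constants $0<\mathsf c<\mathsf C<\infty$,
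\begin{equation}\label{eq:kernel}
\mathsf c\,v\le\kappa(v,w)\le\mathsf C\,vw^{\theta}\qquad\text{whenever }v\ge w\ge1.
\end{equation}
The limit $\cK(y,w):=\lim_{x\to\infty}\kappa(xy,w)/x$ exists for all $y>0$ and $w\ge1$.\fin
\smallskip

It follows that $\cK(y,w)=y\,\cK(1,w)\in(0,\infty)$. Let $W'$ be an independent copy of $W$ and set
\[
\mu:=\frac12\int\E\,\varphi\Big(\frac{\|z\|^d}{\kappa(W,W')}\Big)\,\sigma(dz),
\]
where $\sigma$ is counting measure on $\mathbb Z^d\setminus\{0\}$ in the lattice case and Lebesgue measure on $\mathbb R^d$ in the Poisson case. We will see that $\mu$ is finite and is the limit in probability of $|E_n|/n$. With $Z$ uniform on $Q$ and independent of $W$, define
\[
\Lambda(y):=\E\,\varphi\Big(\frac{\|Z\|^d}{\cK(y,W)}\Big),\qquad
F_k(\rho):=\frac{(\beta-1)^k}{k!}\int_{(0,\infty)^k}\I{\sum_{i=1}^k\Lambda(y_i)>\rho}\prod_{i=1}^k y_i^{-\beta}\,dy_i .
\]

\begin{thm}[Upper large deviations]\label{thm:main}
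Suppose that Assumption A holds. Let $k\ge1$ be an integer and let $\rho>(k-1)p$. If $\rho=kp$, suppose also that $\varphi(x)<p$ for all $x>0$. Then, in both the lattice and the Poisson case,
\begin{equation}\label{eq:main}
\P\big(|E_n|\ge n(\mu+\rho)\big)=\big(F_k(\rho)+o(1)\big)\,n^{-k(\beta-2)}.
\end{equation}
The constant $F_k(\rho)$ is finite, and it is positive exactly when $\rho<kp$.
\end{thm}

\begin{remark}[Relation to the original statement]
Theorem~1.1 of \cite{HHKMM} is \eqref{eq:main} for $k-1<\rho<k$. When $p=1$, the normalisation adopted there after the theorem, this whole range is covered. When $p<1$, we obtain the range $(k-1)p<\rho<kp$ given in \cite[Remark~1.2]{HHKMM}. We also obtain all of $k-1<\rho<k$, except for the point $\rho=kp$ if $\varphi$ is constant near zero. That exception is necessary: Section~\ref{sec:boundary} shows that \eqref{eq:main} can be false there.\fin
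\end{remark}

\begin{remark}[Weaker assumptions]
In \cite{HHKMM} the profile must also be continuous at zero, be $O(x^{-\alpha})$ for some $\alpha>1$, and have no flat pieces at intermediate heights. We use none of these conditions.\fin
\end{remark}

\section{Overview and proof strategy}\label{sec:overview}

\subsection{Conditioning on the hubs: Strategy and proof of Theorem~\ref{thm:main}}

We first fix the number $N$ of vertices. In the lattice case $N=n$. In the Poisson case, given $N$, the locations are independent and uniform, and it suffices to prove \eqref{eq:main} for every deterministic choice $N=N(n)$ with $N/n\to1$. Indeed, choosing the worst $N$ for each $n$ then shows that \eqref{eq:main} holds uniformly over $|N-n|\le n^{2/3}$. By the Chernoff bound, the other values of $N$ have total probability at most $2\exp(-n^{1/3}/4)$.

From now on the vertices are labelled $1,\dots,N$, with $N\sim n$ deterministic. They have independent marks $\xi_i=(X_i,W_i)$, where $X_i$ is the $i$th lattice point or a uniform point. With independent uniform variables $U_e\in(0,1)$, the pair $e=\{i,j\}$ has edge indicator
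\[
A_e=A_{ij}:=\I{U_e\le\varphi(d_n(X_i,X_j)^d/\kappa(W_i,W_j))}.
\]
By translation invariance, a vertex of weight $w$ has, whatever its location, expected degree
\[
\lambda_n(w):=(N-1)\,\E\,\varphi\Big(\frac{\|Z_n\|^d}{\kappa(w,W)}\Big).
\]
Here $Z_n$ is independent of $W$, and is uniform on $(Q_n\cap\mathbb Z^d)\setminus\{0\}$ in the lattice case and on $Q_n$ in the Poisson case. Set
\[
L:=\frac{n}{\log^3n},\qquad H:=\{i\colon W_i>L\},\qquad T:=\sum_{h\in H}\lambda_n(W_h).
\]
We call the vertices in $H$ \emph{hubs}. Since $NL^{1-\beta}=n^{-(\beta-2)+o(1)}\to0$, a union bound gives
\begin{equation}\label{eq:few}
\P(|H|>k)\le(NL^{1-\beta})^{k+1}=o(n^{-k(\beta-2)}).
\end{equation}

Write $\hP$ and $\hE$ for probability and expectation given $H$ and $(\xi_h)_{h\in H}$, and put $M:=\hE|E_n|$. Under $\hP$, the marks of the non-hubs and the variables $U_e$ are still independent. The only change in their law is that each weight is conditioned to be at most $L$. In the next two propositions the error terms are deterministic, that is, uniform in the labels and marks of the hubs.
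\medskip

\noindent\textbf{Step 1. Each hub adds its expected degree to the mean.}

\begin{prop}\label{prop:mean}
On $\{|H|\le k\}$ we have $M=n\mu+T+o(n)$.
\end{prop}

This is a first moment computation, carried out in Section~\ref{sec:mean}.
\medskip

\noindent\textbf{Step 2. Given the hubs, the edge count is concentrated.} Let $\delta_n:=(\log n)^{-1/3}$.

\begin{prop}\label{prop:conc}
On $\{|H|\le k\}$ we have
\[
\hP\big(|E_n|\le M-\delta_nn\big)=o(1)
\qquad\text{and}\qquad
\hP\big(|E_n|\ge M+\delta_nn\big)\le e^{-(\log n)^{3/2}}.
\]
\end{prop}

Both bounds come from the moment recursion in Section~\ref{sec:conc}. The first needs no rate, because it will be multiplied by the probability of having the right hubs.
\medskip

\noindent\textbf{Step 3. The hub weights determine the constant.}

\begin{prop}\label{prop:hubs}
Let $k$ and $\rho$ be as in Theorem~\ref{thm:main}. Then $F_k(\rho)$ is finite, and it is positive exactly when $\rho<kp$. Whenever $\rho_n\to\rho$,
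\[
\P\big(|H|\le k,\ T\ge\rho_nn\big)=\big(F_k(\rho)+o(1)\big)\,n^{-k(\beta-2)}.
\]
\end{prop}

This follows from dominated convergence, see Section~\ref{sec:hubs}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:mean} there are numbers $\eta_n\to0$ such that $|M-n\mu-T|\le(\eta_n-\delta_n)n$ on $\{|H|\le k\}$. Let
\[
B:=\{|E_n|\ge n(\mu+\rho)\},\qquad B^{\pm}:=\{|H|\le k,\ T\ge(\rho\pm\eta_n)n\}.
\]
The events $B^\pm$ are determined by the hubs. On $B^+$ we have $M-\delta_nn\ge n(\mu+\rho)$, and on $\{|H|\le k\}\setminus B^-$ we have $M+\delta_nn\le n(\mu+\rho)$. Proposition~\ref{prop:conc} therefore gives
\[
(1-o(1))\,\P(B^+)\le\P(B)\le\P(B^-)+\P(|H|>k)+e^{-(\log n)^{3/2}}.
\]
By Proposition~\ref{prop:hubs} and \eqref{eq:few}, both bounds equal $(F_k(\rho)+o(1))n^{-k(\beta-2)}$.
\end{proof}

Since $\P(H=\emptyset)\to1$, Propositions~\ref{prop:mean} and~\ref{prop:conc} also show that $|E_n|/n\to\mu$ in probability. So our $\mu$ is the edge density used in \cite{HHKMM}.

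\subsection{Discussion: Why one boundary case is excluded}\label{sec:boundary}

This example is not needed for the proof. Take the lattice case with $d=1$, $\beta=4$, $\kappa(v,w)=v\vee w$ and $\varphi=\frac12\mathbf 1_{[0,1]}$, which satisfies the assumptions of \cite{HHKMM}. Let $k=1$ and $\rho=p=\frac12$. Then $F_1(\rho)=0$, so \eqref{eq:main} would say that $\P(B)=o(n^{-2})$.

Let $S_i$ count the edges that avoid vertex $i$. Two vertices at distance $r$ are joined with probability at most $r^{-3}$, so $\E\lambda_n(W)=2\mu+O(n^{-2})$ and $\E S_i=n\mu+O(1)$. Disjoint pairs have independent indicators and $\lambda_n(w)=O(w)$, so $\operatorname{Var}S_i\le\E S_i+n\E[\lambda_n(W)^2]=O(n)$. Hence, for a large constant $a$, the event
\[
\{S_i\ge n\mu-a\sqrt n,\ W_j<n\text{ for all }j\ne i\}
\]
has probability at least $\frac12$. It is independent of the event
\[
\Big\{W_i\ge n,\ \sum_{j\ne i}\I{U_{\{i,j\}}\le1/2}\ge\tfrac n2+a\sqrt n\Big\},
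\]
whose probability is of order $n^{-3}$ by the central limit theorem. The intersection of the two events implies $B$, and these intersections are disjoint for different $i$. Thus $\liminf n^2\,\P(B)>0$, and \eqref{eq:main} fails.

\section{The mean given the hubs: Proof of Proposition~\ref{prop:mean}}\label{sec:mean}

We need three facts about the expected degree, versions of which also appear in \cite{HHKMM}.

\begin{lem}\label{lem:degree}
There is a constant $C_0$ such that the following hold.
\begin{itemize}
\item[(a)] $\lambda_n(w)\le pN\wedge C_0w$ for all $w\ge1$.
\item[(b)] $\E\lambda_n(W)\to2\mu<\infty$.
\item[(c)] $\lambda_n(yn)/n\to\Lambda(y)$ for all $y>0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The bound $pN$ holds because $Z_n\ne0$ almost surely. A ball of radius $t^{1/d}$ about the origin has volume at most $2^dt$ and contains at most $3^dt$ nonzero lattice points. So $(N-1)\P(\|Z_n\|^d\le t)\le3^dt$ for all $t\ge0$. The set $\{\varphi>u\}$ is an interval starting at zero, of length $\ell(u)$ say. Hence, for $s>0$,
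\[
(N-1)\,\E\,\varphi(\|Z_n\|^d/s)\le\int_0^13^ds\,\ell(u)\,du=3^ds\int_0^\infty\varphi(x)\,dx.
\]
As $\kappa$ is symmetric and $\theta\ge1$, the upper bound in \eqref{eq:kernel} also holds for $v<w$. Thus $\E\kappa(w,W)\le\mathsf Cw\,\E W^\theta$, which is finite since $\theta<\beta-1$. Now take $s=\kappa(w,W)$ and average over $W$.

(b) The quantity $\E\lambda_n(W)$ is the integral defining $2\mu$ restricted to $Q_n$, multiplied by $(N-1)/n$ in the Poisson case. It tends to $2\mu$ by monotone convergence, and it is at most $C_0\E W$ by (a).

(c) The pair $(n^{-1/d}Z_n,\kappa(yn,W)/n)$ has independent components and converges in law to $(Z,\cK(y,W))$. So $\|Z_n\|^d/\kappa(yn,W)$ converges in law to $\|Z\|^d/\cK(y,W)$, which has no atoms. The claim follows because $\varphi$ is bounded and has at most countably many discontinuities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
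For nondecreasing $g$ with values in $[0,1]$,
\begin{equation}\label{eq:monotone}
\E[g(W)\I{W\le L}]\le\E[g(W)\mid W\le L]\le\E g(W).
\end{equation}
So conditioning one endpoint to be a non-hub lowers a connection probability, and by at most $\P(W>L)\le1/N$. Summing over the non-hubs gives, for every vertex $i$,
\begin{equation}\label{eq:row}
\lambda_n(W_i)-k-1\le\sum_{j\notin H\cup\{i\}}\hE[A_{ij}\mid\xi_i]\le\lambda_n(W_i).
\end{equation}
There are at most $k^2$ pairs of hubs. Hence the pairs that meet $H$ contribute $T+O(1)$ to $M$.

For two non-hubs $i,j$, applying \eqref{eq:monotone} to both weights gives
\[
\E[A_{ij}\I{W_i\vee W_j\le L}]\le\hE A_{ij}\le\E A_{ij}.
\]
These pairs therefore contribute at most $\E|E_n|=\frac N2\E\lambda_n(W)=n\mu+o(n)$. By Lemma~\ref{lem:degree}(a), their contribution falls short of $\E|E_n|$ by at most
\[
k\,\E\lambda_n(W)+N\,\E[\lambda_n(W)\I{W>L}]\le O(1)+C_0N\,\E[W\I{W>L}]=o(n).\qedhere
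\]
\end{proof}

\section{Concentration given the hubs: Proof of Proposition~\ref{prop:conc}}\label{sec:conc}

Write $S:=|E_n|=\sum_eA_e$, and put
\[
m:=\lceil\log^2n\rceil,\qquad\Delta:=(2m+k)^2+2mC_0L=O(n/\log n).
\]

\begin{lem}[Moment recursion]
On $\{|H|\le k\}$ we have
\begin{equation}\label{eq:recursion}
\hE[S^{r+1}]\le(M+\Delta)\,\hE[S^r]\qquad\text{for }r=0,1,\dots,m.
\end{equation}
\end{lem}

\begin{proof}
Fix pairs $e_1,\dots,e_r$, not necessarily distinct. Let $J$ be the set of their endpoints that are not hubs, so $|J|\le2m$. Let $\mathcal G$ be the $\sigma$-field generated by $(\xi_i)_{i\in J}$ and $U_{e_1},\dots,U_{e_r}$. The marks of the hubs are constants under $\hP$, so $\mathcal G$ determines $A_{e_1},\dots,A_{e_r}$. To bound $\hE[S\mid\mathcal G]$, note that every pair $e$ is of one of three kinds.
\begin{itemize}
\item[$\rhd$] It lies inside $J\cup H$. There are at most $(2m+k)^2$ such pairs.
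\item[$\rhd$] It joins some $i\in J$ to a vertex outside $J\cup H$. Then $\hE[A_e\mid\mathcal G]=\hE[A_e\mid\xi_i]$. By \eqref{eq:row}, these pairs contribute at most $\lambda_n(W_i)\le C_0L$ for each $i\in J$.
\item[$\rhd$] It avoids $J$ and does not lie inside $H$. Then $A_e$ is independent of $\mathcal G$ under $\hP$, even if $e$ shares a hub with one of $e_1,\dots,e_r$. These pairs contribute at most $\sum_e\hE A_e=M$.
\end{itemize}
Thus $\hE[S\mid\mathcal G]\le M+\Delta$, and so
\[
\hE[A_{e_1}\cdots A_{e_r}S]\le(M+\Delta)\,\hE[A_{e_1}\cdots A_{e_r}].
\]
Summing over $e_1,\dots,e_r$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
We have $M=O(n)$ by Proposition~\ref{prop:mean}, since $T\le kN$. The case $r=1$ of \eqref{eq:recursion} says that $S$ has variance at most $M\Delta$ under $\hP$. Chebyshev's inequality gives
\[
\hP(S\le M-\delta_nn)\le\frac{M\Delta}{\delta_n^2n^2}=O\big((\log n)^{-1/3}\big).
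\]
Iterating \eqref{eq:recursion} gives $\hE[S^m]\le(M+\Delta)^m$. As $\Delta=o(\delta_nn)$ and $M=O(n)$, Markov's inequality yields, for some constant $c>0$,
\[
\hP(S\ge M+\delta_nn)\le\Big(\frac{M+\Delta}{M+\delta_nn}\Big)^m\le(1-c\delta_n)^m\le e^{-c(\log n)^{5/3}}\le e^{-(\log n)^{3/2}}.\qedhere
\]
\end{proof}

\section{Large deviations of the hub weights: Proof of Proposition~\ref{prop:hubs}}\label{sec:hubs}

We first check that ties with $\rho$ do not matter.

\begin{lem}\label{lem:null}
For $k$ and $\rho$ as in Theorem~\ref{thm:main}, the set $\{y\in(0,\infty)^k\colon\sum_i\Lambda(y_i)=\rho\}$ has Lebesgue measure zero.
\end{lem}

\begin{proof}
We claim that $\Lambda$ takes each value below $p$ at most once. Suppose that $\Lambda(y)=\Lambda(y')$ with $y<y'$. Put $q:=(y/y')^{1/d}<1$ and $g(z,w):=\varphi(\|z\|^d/\cK(y,w))$. Then
\[
g(qz,w)\ge g(z,w)\qquad\text{and}\qquad\E g(qZ,W)=\Lambda(y')=\Lambda(y)=\E g(Z,W).
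\]
So $g(qz,w)=g(z,w)$ for almost every $(z,w)\in Q\times[1,\infty)$. Since $qQ\subseteq Q$ and dilations preserve null sets, we may iterate to get $g(z,w)=g(q^jz,w)$ for all $j$, almost everywhere. Letting $j\to\infty$ gives $g=p$ almost everywhere. Hence $\Lambda(y)=p$, which proves the claim.

Every point of the set in the lemma has a coordinate $i$ with $\Lambda(y_i)<p$. This is clear if $\rho\ne kp$, and if $\rho=kp$ our extra hypothesis makes $\Lambda<p$ everywhere. By the claim, such a $y_i$ is determined by the other coordinates. Fubini's theorem, applied for each $i$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hubs}]
Choose $\eps>0$ with $(k-1)p+C_0\eps<\rho$. Lemma~\ref{lem:degree} gives $\Lambda(y)\le p\wedge C_0y$. So the integrand of $F_k(\rho)$ vanishes outside $(\eps,\infty)^k$, and $F_k(\rho)<\infty$. Since $\Lambda(y)\uparrow p$ as $y\to\infty$, we have $F_k(\rho)>0$ exactly when $\rho<kp$.

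If $|H|\le k$ and fewer than $k$ hubs have weight above $\eps n$, then Lemma~\ref{lem:degree}(a) gives
\[
T\le(k-1)pN+C_0\eps n<\rho_nn.
\]
The event in the proposition therefore requires exactly $k$ weights above $\eps n$, with all other weights at most $L<\eps n$. Writing the $k$ large weights as $ny_i$, its probability equals
\[
\binom Nk(1-L^{1-\beta})^{N-k}\,n^{-k(\beta-1)}(\beta-1)^k\int_{(\eps,\infty)^k}\I{\sum_i\lambda_n(ny_i)/n\ge\rho_n}\prod_{i=1}^ky_i^{-\beta}\,dy_i.
\]
Here $\binom Nk\sim n^k/k!$, and $(1-L^{1-\beta})^{N-k}\to1$ because $NL^{1-\beta}\to0$. By Lemmas~\ref{lem:degree}(c) and~\ref{lem:null}, the indicator converges almost everywhere to $\I{\sum_i\Lambda(y_i)>\rho}$. Dominated convergence completes the proof.
\end{proof}

\subsection*{Concluding remarks on condensation}
The proof also exhibits the condensate. Let $(k-1)p<\rho<kp$. We showed that $\P(B\cap B^+)\sim\P(B^+)\sim\P(B)$. So, given $B$, with probability tending to one exactly $k$ vertices have weight above $\eps n$ and all others have weight at most $n/\log^3n$. The further limit theorems for edge lengths and degrees under this conditioning \cite[Theorems~1.6 and~1.8]{HHKMM} are not reproved here.

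\begin{thebibliography}{99}

\bibitem{CH}
S.~Chatterjee and M.~Harel.
Localization in random geometric graphs with too many edges.
\emph{Ann. Probab.} 48 (2020), 574--621.

\bibitem{HHKMM}
R.~van der Hofstad, P.~van der Hoorn, C.~Kerriou, N.~Maitra and P.~M\"orters.
Condensation in scale-free geometric graphs with excess edges.
Preprint arXiv:2405.20425, 2024.

\bibitem{J12}
S.~Janson.
Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation.
\emph{Probab. Surv.} 9 (2012), 103--252.

\bibitem{JOR}
S.~Janson, K.~Oleszkiewicz and A.~Ruci\'nski.
Upper tails for subgraph counts in random graphs.
\emph{Israel J. Math.} 142 (2004), 61--92.

\bibitem{JR}
S.~Janson and A.~Ruci\'nski.
Upper tails for counting objects in randomly induced subhypergraphs and rooted random graphs.
\emph{Ark. Mat.} 49 (2011), 79--96.

\bibitem{JKM}
J.~Jorritsma, J.~Komj\'athy and D.~Mitsche.
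Large deviations of the giant in supercritical kernel-based spatial random graphs.
Preprint arXiv:2404.02984, 2024.

\bibitem{KM}
C.~Kerriou and P.~M\"orters.
The fewest-big-jumps principle and an application to random graphs.
Preprint arXiv:2206.14627, 2022.

\bibitem{MSZ}
R.~Michielan, C.~Stegehuis and B.~Zwart.
Large deviations for subgraphs in inhomogeneous random graphs.
Preprint arXiv:2603.06261, 2026.

\bibitem{Nag}
S.~V.~Nagaev.
Large deviations of sums of independent random variables.
\emph{Ann. Probab.} 7 (1979), 745--789.

\bibitem{SZ}
C.~Stegehuis and B.~Zwart.
Scale-free graphs with many edges.
\emph{Electron. Commun. Probab.} 28 (2023), 1--11.

\end{thebibliography}

\end{document}
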